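\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\na}{n_{\alpha}}

\begin{document}

\begin{center}
\Large Partitions with prescribed sum of reciprocals: \\ the size of Graham's threshold
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\noindent
For a positive rational $\alpha = \frac{p}{q}$, let $\na$ be the point from which on every integer is a sum of distinct positive integers whose reciprocals add up to $\alpha$. We improve van Doorn's upper bound on $\na$ to
$$\na < c_\epsilon\, q \log^2 q \log\log q \log\log\log q + \left(\tfrac12 + \epsilon\right)e^{2(\alpha - \gamma)},$$
uniformly in $\alpha$, and show that the first term cannot be replaced by $O(q\log^2 q)$. For almost all primes $q$ we find the exact order of $\max_{p<q} n_{p/q}$, and for almost all $\alpha \in (0,1)$ we obtain an asymptotic formula for $\na$. These results rest on an asymptotic formula for the logarithm of $|\{\alpha : \na \le n\}|$.

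\section{Introduction and overview of results}
An $\alpha$-partition of $n$ is a set of distinct positive integers with sum $n$ and sum of reciprocals $\alpha$. Following van Doorn \cite{vd}, we write $\na$ for the least positive integer such that every $n \ge \na$ has an $\alpha$-partition, $B(n)$ for the set of $\alpha$ for which $n$ has one, and $A(n)$ for $\{\alpha : \na \le n\}$. To this we add the function
$$b(x) := \min\{n : |A(n)| \ge x\}.$$
Throughout, $\gamma$ is Euler's constant, $\log_j$ is the $j$-th iterate of $x \mapsto \max(1, \log x)$, and $\Pi_k(x) := \prod_{j \ge k} \log_j x$. Only finitely many factors in this product differ from $1$. \\

The existence of $\na$ is due to Graham \cite{gr}. The best upper bound that we know of is \cite[Theorem 1]{vd}: for every $\epsilon > 0$ there is a $c$ such that all $\alpha = \frac pq > 0$ satisfy
\begin{equation} \label{old}
\na < \frac{c\, q \log^3 q}{\min(\alpha, 1) \log_2 q} + c(e + \epsilon)^{2\alpha}.
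\end{equation}
The same paper shows that $\na > \frac{1}{18}e^{2\alpha}$, and that $\na > 0.3\, q\log^2 q$ for some $p < q$ whenever $q$ is a large prime. In Section \ref{bounds} we improve \eqref{old} in three ways. The factor $\min(\alpha, 1)$ is removed, $\log^3 q/\log_2 q$ becomes $\log^2 q \log_2 q \log_3 q/\Pi_5(q)$, and the second term becomes $(\frac12 + \epsilon)e^{2(\alpha - \gamma)}$, where $\frac12$ is optimal. For example, the bound on $n_{1/q}$ drops from $q^{2 + o(1)}$ to $q (\log q)^{2 + o(1)}$. We also raise the lower bound for primes $q$ to $(1 - o(1))\,q\,b(q)$, where
\begin{equation} \label{border}
b(q) \asymp \frac{\log^2 q \log_2 q}{\log_4 q \log_5 q \log_6 q \cdots}.
\end{equation}
So $q\log^2 q$ is not the correct order of magnitude. For bounds that hold for every $q$, a gap of a factor $\log_3 q\log_4 q$ remains. \\

In Section \ref{asymptotics} we close this gap for almost all primes $q$. For these we show that $\max_{p<q} n_{p/q} \asymp q\,b(q)$, and that
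$$\na \sim q\,b(q) + \tfrac12 e^{2(\alpha - \gamma)}$$
when $p$ lies outside $o(q)$ residue classes modulo $q$. We further prove that almost all fractions $\alpha \in (0,1)$ satisfy $\na \sim q\,b(q)$, with $q$ now the largest prime factor of the denominator. \\

Section \ref{growth} is about counting. By \cite[Theorem 4]{vd}, the order of $\log|A(n)|$ lies between $\sqrt{n/\log n}$ and $\sqrt n$. We give an asymptotic formula, whose main term has order $\sqrt{n\,\Pi_3(n)/\log n}$. This is where \eqref{border} comes from. \\

The closest relative of our problem asks for the largest denominator needed to write $\frac pq$ as a sum of distinct unit fractions. It was studied by Bleicher and Erd\H{o}s \cite{be}, Yokota \cite{yo}, and Liu and Sawhney \cite{ls}, who reached $q\log q(\log_2 q)^{3 + o(1)}$. Several of our ideas come from this area. Obtaining a lower bound by counting distinct sums of reciprocals, and counting these by a recursion over the largest prime factor, both go back to \cite{be}. An integral form of the recursion was used by Bettin, Greni\'e, Molteni and Sanna \cite{bgms}. Removing prime powers from a denominator one at a time is the method of Croot \cite{cr} and Martin \cite{ma}. Counting collisions on average over the prime modulus is a device that also appears in Bloom and van Doorn's account \cite{bvd} of \cite{ai}. Other debts are noted where they occur. \\

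We end with notation. Sets whose elements or reciprocals we add up are finite sets of positive integers. As in \cite{vd}, these two sums are denoted by $\sum A$ and $\sum A^{-1}$, we put $mA := \{ma : a \in A\}$, and $A$ is $M$-free if it contains no multiple of $M$. An integer is $y$-smooth if no prime above $y$ divides it, and $y$-powersmooth if no prime power above $y$ does. The letter $\ell$ denotes a prime. Congruences are also used for rationals whose denominators are coprime to the modulus. For a rational $\beta \ge 0$ we put
$$s(\beta) := \min\Big\{\sum A : \sum A^{-1} = \beta\Big\}, \qquad E(x) := \{\beta \ge 0 : s(\beta) \le x\},$$
where $s(0) = 0$. For any rational $\beta$, let $\kappa(\beta)$ be the sum of the prime powers that exactly divide its denominator. Then $\kappa(\beta \pm \beta') \le \kappa(\beta) + \kappa(\beta')$, and $\kappa(m\beta) \le \kappa(\beta)$ for integers $m$. In \eqref{old} and Theorem \ref{main}, read $\log q$ as $1$ if $q \le 2$.

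\section[Bounds]{Bounds on $\na$} \label{bounds}
We first prove the following upper bound, and then turn to lower bounds.

\begin{theorem} \label{main}
Given $\epsilon > 0$, there is a constant $c$ such that every positive rational $\alpha = \frac pq$ satisfies
$$\na < \frac{c\, q\log^2 q\log_2 q\log_3 q}{\Pi_5(q)} + \left(\tfrac12 + \epsilon\right)e^{2(\alpha - \gamma)}.$$
\end{theorem}

The proof uses multiples of $q$ to remove $q$ from the denominator, and then shows that the rest of the partition costs little more than $\frac12 e^{2(\alpha - \gamma)}$. We begin with the counting result and with two facts from the literature.

\begin{lemma} \label{count}
As $x \to \infty$ we have $b(x) \asymp \log^2 x\log_2 x/\Pi_4(x)$, and $|E(\lambda b(x))| = x^{\sqrt\lambda + o(1)}$ for every fixed $\lambda > 0$.
\end{lemma}

This is proved in Section \ref{growth}, which uses nothing from Sections \ref{bounds} and \ref{asymptotics} apart from Lemma \ref{known}(a). Note that it gives $\log^2 x = o(b(x))$ and $b(x) = o(\log^2 x\log_2 x)$.

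\begin{lemma} \label{known}
(a) Every integer $n \ge 531$ has a $1$-partition into $3$-smooth parts.

(b) For every prime $\ell$ and every integer $a$ there is an $\ell$-free set $B$ with $\sum B^{-1} \equiv a \pmod \ell$ and $\sum B \ll \log^3 \ell$.
\end{lemma}

\begin{proof}
For (a), see \cite[Proposition 1]{vdc}. In (b), a set with at most one element works if $\ell \mid a$ or if $\ell$ is bounded. Otherwise we may assume $\ell < a < 2\ell$. By \eqref{old} there is an $\frac a\ell$-partition of some $n \ll \ell\log^3 \ell$, and $n < \ell^2$ as $\ell$ is large. Let $\ell B$ be the set of its parts that are divisible by $\ell$.
\end{proof}

\begin{lemma} \label{merge}
If $A_1$ and $A_2$ are sets of even integers, then there is a set $A$ with $\sum A^{-1} = \sum A_1^{-1} + \sum A_2^{-1}$ and $\sum A \le \sum A_1 + \sum A_2$, all of whose elements have the form $a/2^j$ with $a \in A_1 \cup A_2$ and $j \ge 0$.
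\end{lemma}

\begin{proof}
Take the union as a multiset, and replace two copies of an even number $a$ by one copy of $a/2$ for as long as possible. For odd $m$, the sum of the reciprocals of the elements with odd part $m$ never changes, and it is less than $\frac 2m$ at the start. So no odd number is ever repeated, and we end with a set.
\end{proof}

\begin{lemma} \label{crude}
If $\beta \in [\frac14, 1]$ is rational and $K \ge \max(3, \kappa(\beta))$, then $s(\beta) \ll K\log^5 K$.
\end{lemma}

\begin{proof}
Let $u_0$ be a large absolute constant. We subtract unit fractions from $\beta$ in steps. Let $\beta'$ be the current remainder, and suppose that the largest prime power $u = \ell^j$ dividing its denominator exceeds $u_0$. Choose an integer $m \in [\log^2 u, \log^2 u + 2]$ with $\ell \nmid m$. Take $B$ from Lemma \ref{known}(b) with $\sum B^{-1} \equiv um\beta' \pmod \ell$, and subtract $\sum (umB)^{-1}$.

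The new denominator is not divisible by $u$. The elements of $mB$ are coprime to $\ell$ and are $O(\log^5 u)$, hence smaller than $u$. So $u$ decreases at every step, and it is the largest prime power divisor of each part used in its step. In particular no part is used twice. The total amount subtracted is
$$\ll \sum_{u > u_0} \frac{\log_2 u}{u\log^2 u},$$
and therefore at most $\frac14$ if $u_0$ is large enough. Every $u$ that occurs either divides the denominator of $\beta$ or is $O(\log^5 K)$, so these $u$ have sum $O(K)$. Since $\sum umB \ll u\log^5 K$, the parts used so far have sum $O(K\log^5 K)$.

We are left with $\frac aL$, where $L = \operatorname{lcm}(1, \ldots, u_0)$ and $0 \le a \le L$. It is well known, and follows by induction on $u_0$ using division with remainder, that $a$ is a sum of distinct divisors of $L$. Hence $\frac aL$ is a sum of reciprocals of distinct divisors of $L$. These are $u_0$-powersmooth, so they are new, and their sum is $O(1)$.
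\end{proof}

The next lemma will allow us to prescribe the sum of the parts. The use of the identity $\frac1{21} + \frac1{28} = \frac1{20} + \frac1{30} = \frac1{12}$ for this purpose is taken from \cite[Section 3]{vd}.

\begin{lemma} \label{flexible}
There is an absolute constant $c_1$ with the following property. For every $\theta \in (0, \frac13]$ there is a rational $\rho \in (0, \theta]$ such that every $n \ge c_1\theta^{-1}\log^2 (1/\theta)$ has a $\rho$-partition into $11$-smooth parts. The denominator of $\rho$ divides $3 \cdot 2^h$ for some $h$ with $2^h \le c_1\theta^{-1}\log (1/\theta)$.
\end{lemma}

\begin{proof}
Let $g$ be the least positive integer with $3g \le \theta 2^g$, so that $2^g \ll \theta^{-1}\log(1/\theta)$. For $0 \le i < g$, let $d_i$ be the integer of the form $2^i11^j$ in $[2^g, 11 \cdot 2^g)$. Here $1 \le j \le g$. As $2^i$ exactly divides $d_i$, the subset sums of $D := \{d_0, \ldots, d_{g-1}\}$ cover all residue classes modulo $2^g$.

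Start with $\rho = 2^{-g} + \sum (12D)^{-1}$. Suppose that $11^j$ exactly divides the denominator of $\rho$, with $j \ge 1$. Since $2$ is a primitive root modulo $11$, one of the ten smallest $f \ge 0$ with $2^f11^j \ge 2^g$ satisfies $2^{-f} \equiv -11^j\rho \pmod{11}$. Adding $1/(2^f11^j)$ to $\rho$ then lowers $j$. We repeat this until $j = 0$, and let $R$ be the set of integers $2^f11^j$ that were used. There are at most $g$ of them, and each is $O(2^g)$ and has $f \le g + 9$. So the final $\rho$ is at most $3g2^{-g} \le \theta$, and its denominator divides $3 \cdot 2^{g+9}$.

Given $n$, split $D$ into $D_1$ and $D_2$ in such a way that
$$n' := 2^{-g}\Big(n - \sum R - 49\sum D - \sum D_2\Big)$$
is an integer. If $n$ exceeds a suitable constant times $g2^g$, then $n' \ge 531$. Let $C$ be a $1$-partition of $n'$ into $3$-smooth parts, and consider
$$2^gC \cup R \cup 21D_1 \cup 28D_1 \cup 20D_2 \cup 30D_2.$$
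The first set is $11$-free. The other five consist of multiples of $11$, which become $1, 21, 7, 5$ and $15$ respectively after removing all factors $2$ and $11$. So the union is disjoint, and it is a $\rho$-partition of $n$.
\end{proof}

For very small rationals we need something more economical than Lemma \ref{crude}.

\begin{lemma} \label{tiny}
Let $q$ be large and $y := \log^{5/4} q$. Let $\beta \le q^{-1/5}$ be a positive rational with denominator $2^ht$, where $2^h \le y/\beta$, and where $t$ is odd, $y$-powersmooth, and has at most $2\log q$ distinct prime factors. Then there is a set $R$ of $\log^2 q$-smooth integers with $\sum R^{-1} = \beta$ and $\sum R \ll \beta^{-1}\log^2 q$.
\end{lemma}

\begin{proof}
Put $z := \lceil \sqrt y\, \rceil$, and let $L$ be the least common multiple of the $6z$-smooth integers up to $6z^2$. Then $L \le (6z^2)^{\pi(6z)} = q^{o(1)}$. Every integer $a \in [6z^2, 7z^2]$ is a sum of two divisors $d, d'$ of $L$ with
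$$z^2 < d < 3z^2 < d' < 6z^2.$$
Indeed, take $d = a_1(z+1)$ with $z \le a_1 < 2z$ and $a_1 \equiv a \pmod z$, so that $z$ divides $d' = a - d$.

Put $k := 2\log q$ and $Y := 14kz^2/\beta$. Let $\ell > 6z$ be a prime factor of $t$, and note that $\ell \le z^2$ and $\ell^2 \nmid t$. As $Y \ge q^{1/5}$, there is an $f \ge 0$ with $Y \le 2^f\ell L < 2Y$. Choose $a \in [6z^2, 7z^2]$ with $a \equiv 2^f\ell L\beta \pmod \ell$. Subtracting
$$\frac{a}{2^f\ell L} = \frac{1}{2^f\ell L/d} + \frac{1}{2^f\ell L/d'}$$
from $\beta$ removes $\ell$ from the denominator. We do this for every such $\ell$. The two parts belonging to $\ell$ have $\ell$ as their largest prime factor, so all parts are distinct. There are at most $2k$ of them, each is below $28k/\beta \le y/\beta$, and their reciprocals add up to at most $7kz^2/Y = \frac12\beta$.

Let $\beta' \in [\frac12\beta, \beta]$ be the remainder. The odd part of its denominator divides $L$, and the power of $2$ in it is at most $y/\beta$. Choose $j$ with $2^j\beta' \in (\frac12, 1]$. Then $\kappa(2^j\beta') \le 2y + 36z^3 \ll \log^{15/8} q$, so Lemma \ref{crude} gives a set $C$ with $\sum C^{-1} = 2^j\beta'$ and $\sum C \le \log^2 q$. The earlier parts are multiples of numbers $L/d$, and so their odd parts are at least $(6z^2)^{-1}\prod_{2 < \ell \le 6z}\ell > \log^2 q$. They therefore do not lie in $2^jC$. Since $2^j \le 2/\beta$, adding $2^jC$ to them gives the required set.
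\end{proof}

For integers $p$ and $q \ge 2$, we say that a set $B$ \emph{clears $p$ modulo $q$} if
\begin{enumerate}
\item $\sum B \le \log^3 q$ and $\sum B^{-1} \le \frac12$;
\item the denominator of $\frac1q\big(p - \sum B^{-1}\big)$ is $\log^{5/4} q$-powersmooth and has at most $\log q$ distinct prime factors.
\end{enumerate}
This depends only on the residue class of $p$. The following lemma reduces our problem to finding such sets. The case $\eta \ne 0$ is only needed for Theorem \ref{typical}.

\begin{lemma} \label{reduction}
Let $\epsilon > 0$, and let $q$ be a prime or a multiple of $26$, sufficiently large in terms of $\epsilon$. Suppose that $B$ clears $p$ modulo $q$. Let $\alpha = \frac pq + \eta$ be rational, where either $\eta = 0$ and $p \ge 1$, or $\kappa(\eta) \le q/\log^{10} q$ and $\alpha \ge 1/\log q$. Then
$$\na \le q\sum B + \left(\tfrac12 + \epsilon\right)e^{2(\alpha - \gamma)} + O(q\log^2 q).$$
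\end{lemma}

\begin{proof}
Put $F := qB$ and $\alpha_1 := \alpha - \sum F^{-1}$. No element of $F$ is $11$-smooth, and $\frac12\alpha \le \alpha_1 \le \alpha$ because $\alpha \ge \frac1q$. \\

First suppose that $\alpha \le q^{-1/4}$, so that $\eta = 0$. Take $\rho$ from Lemma \ref{flexible} with $\theta = \frac14\alpha$, and put $\beta := 26(\alpha_1 - \rho) \in [\alpha, 26\alpha]$. The power of $2$ in the denominator of $\rho$ is $O(\alpha^{-1}\log q)$, so Lemma \ref{tiny} applies to $\beta$. It gives a set $R$ of $\log^2 q$-smooth integers with $\sum R^{-1} = \beta$ and $\sum R \ll q\log^2 q$.

If $q$ is prime, then $F$ and $26R$ are disjoint and we take their union. If $26 \mid q$, we combine them by Lemma \ref{merge} into a set of multiples of $13$. Either way we get a set without $11$-smooth elements, with sum of reciprocals $\alpha - \rho$ and sum at most $\sum F + O(q\log^2 q)$. Adding the $\rho$-partitions from Lemma \ref{flexible} settles this case. \\

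Now suppose that $\alpha > q^{-1/4}$, and put
$$X := \max\big(\sqrt{1 + \epsilon}\; e^{\alpha - \gamma},\, q^{1/4}\big), \qquad y := X/\log^6 X.$$
Below, $o(1)$ refers to $q \to \infty$ and is uniform in $\alpha$. As $q$ has $O(\log X)$ prime factors, there is a prime $M \in (\log^4 X, 2\log^4 X)$ that does not divide $q$. Since $M > \log^3 q$, the set $F$ is $M$-free.

From the positive integers up to $X$, delete those that are not $y$-powersmooth, the multiples of $M$, the elements of $F$, and the $11$-smooth integers above $M$. Call the remaining set $T$. With $u$ running over prime powers, the reciprocals of the deleted integers add up to at most
$$\sum_{y < u \le X}\frac{1 + \log(X/u)}{u} + \frac{1 + \log X}{M} + \frac1{2q} + \sum_{\substack{a > M \\ a \text{ is $11$-smooth}}}\frac1a = o(1).$$
Here the first sum is $O((\log_2 X)^2/\log X)$ by Mertens' theorem, and the last is the tail of a convergent series. Hence $\sum T^{-1} = \log X + \gamma + o(1) > \alpha$.

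We claim that there is a $C \subseteq T$ for which $\alpha_2 := \alpha_1 - \sum C^{-1}$ satisfies
\begin{equation} \label{alphatwo}
\tfrac12\min\left(\alpha, \tfrac1M\right) \le \alpha_2 \le \tfrac1M.
\end{equation}
If $\alpha_1 \le \frac1M$, take $C = \emptyset$. Otherwise go through $T$ in increasing order, and accept an element whenever this keeps the remainder at least $\frac1{2M}$. Some element is rejected, and the last rejected element $a$ satisfies
$$\frac1{2M} \le \alpha_2 < \frac1{2M} + \frac1a - \sum_{a' \in T,\ a' > a}\frac1{a'}.$$
So the final sum is less than $1$. This forces $a > 2M$, and \eqref{alphatwo} follows.

Take $\rho$ from Lemma \ref{flexible} with $\theta = \frac12\alpha_2$, and note that $2M \le \theta^{-1} \le 4X$. Let $m$ be the largest multiple of $M$ with $m\alpha_2 \le 1$. Then $\beta := m(\alpha_2 - \rho)$ lies in $[\frac14, 1]$, and
$$\kappa(\beta) \le \log^{9/4} q + \kappa(\eta) + y^2 + O(X\log X) \ll y^2 + \kappa(\eta).$$
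Lemma \ref{crude} gives a set $R$ with $\sum R^{-1} = \beta$ and $\sum R \ll (y^2 + \kappa(\eta))\log^5 X$. If $\alpha \ge \frac1M$, then $m \le 2M$ and
$$\sum mR \ll \frac{X^2}{\log^3 X} + \frac{q\log^9 X}{\log^{10} q} = o(X^2) + O(q),$$
as one sees by treating $X \le q$ and $X > q$ separately. If $\alpha < \frac1M$, then $\eta = 0$, $X = q^{1/4}$ and $m \le 2q^{1/4}$, so that $\sum mR \ll q^{3/4}$.

The parts of the $\rho$-partitions from Lemma \ref{flexible} are $11$-smooth and at least $\theta^{-1} > M$. So $F$, $C$, $mR$ and any such partition are pairwise disjoint, and their union has sum of reciprocals $\alpha$. We conclude that
\begin{align*}
\na &\le \sum F + \sum C + \sum mR + O(X\log^2 X) \\
&\le q\sum B + \left(\tfrac12 + o(1)\right)X^2 + O(q).
\end{align*}
As $X^2 \le (1 + \epsilon)e^{2(\alpha - \gamma)} + q^{1/2}$, the lemma follows.
\end{proof}

It remains to find cheap clearing sets. By Lemma \ref{count}, a budget of about $b(q)$ is needed just to have $q$ different sums of reciprocals available. We show that for almost all primes this budget is enough to clear almost every class.

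\begin{lemma} \label{mostprimes}
Fix $\lambda \in (1, 2]$. There is a set $\mathcal E_\lambda$ of primes, with $O(xe^{-\sqrt{\log x}})$ elements up to $x$, such that the following holds for all primes $q \notin \mathcal E_\lambda$.

(a) All but at most $qe^{-\sqrt{\log q}}$ residue classes modulo $q$ are cleared by a set with sum at most $\lambda b(q)$.

(b) Every residue class modulo $q$ is cleared by a set with sum at most $4\lambda b(q)$.
\end{lemma}

\begin{proof}
It suffices to show that, for large $x$, at most $xe^{-\sqrt{\log x}}$ primes $q \in (x, 2x]$ fail. Write $e_q(a) := e^{2\pi ia/q}$ for a residue class $a$, and put
$$T := \log x, \qquad w := \tfrac12(1 + \lambda)b(x), \qquad N := 2\sqrt w, \qquad S := T^{6/5}.$$
By Lemma \ref{count} we have $T^2 \le w \le T^2\log T$. We construct two random sums of reciprocals. The first has few collisions modulo most $q$. The second is much cheaper, and has small Fourier coefficients modulo every $q$. \\

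Let $V$ be the set of values $\sum B^{-1}$ with $B \subset (N, S]$ and $\sum B \le w$. Each of them is at most $w/N^2 = \frac14$. Every element of $E(w)$ is the sum of an element of $V$, the reciprocals of at most $w/S$ integers in $(S, w]$, and the reciprocals of some integers up to $N$. The second summand takes at most $(w+1)^{w/S} = x^{o(1)}$ values. For the third, note that $O(N\log_2 N/\log N)$ integers up to $N$ fail to be $(N/\log N)$-powersmooth, while the others have least common multiple $e^{O(N/\log N)}$. So the third summand takes at most $\exp(O(N\log_2 N/\log N)) = x^{o(1)}$ values. Lemma \ref{count} now gives $|V| \ge x$.

For distinct $v, v' \in V$, the numerator of $v - v'$ has absolute value at most $S^{\sqrt w}$, so it has at most $T$ prime factors above $x$. Put $D := e^{2\sqrt T}$. By double counting, at most $xT/D \le xe^{-\sqrt T}$ primes $q \in (x, 2x]$ have more than $D|V|^2/x$ ordered pairs $v \ne v'$ with $v \equiv v' \pmod q$. Let $q$ be any other prime in $(x, 2x]$. Then $f(h) := |V|^{-1}\sum_{v \in V}e_q(hv)$ satisfies
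\begin{equation} \label{energy}
\sum_{h \bmod q}|f(h)|^2 \le q\left(\frac1{|V|} + \frac Dx\right) \le 4D.
\end{equation}

For the second sum, put $k := \lfloor T^{11/20} \rfloor$ and choose disjoint sets $P_1, \ldots, P_k$ of $k$ primes each from $(S, 2S]$. Let $L$ be the least product $2 \cdot 3 \cdot 5 \cdots$ of consecutive primes that exceeds $16S$. Choose $\ell_i \in P_i$ and integers $a_i \in (\frac12L, L]$ uniformly and independently, and put
$$\xi := \sum_{i=1}^k\frac{a_i}{\ell_iL}.$$
Since $\kappa(a_i/L) \ll \log^2 S$, Lemma \ref{crude} gives sets $R_i$ with $\sum R_i^{-1} = a_i/L$ and $\sum R_i \le \log^3 S$. Thus $\xi = \sum C^{-1}$ for the disjoint union $C := \bigcup_i \ell_iR_i$. Every element of $C$ is at most $2S\log^3 S$ and has a prime factor above $S$. Moreover $\sum C^{-1} \le k/S < \frac14$ and $\sum C \le T^{7/4 + o(1)}$.

Let $g(h)$ be the expectation of $e_q(h\xi)$. We claim that
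\begin{equation} \label{fourier}
|g(h)| \le 2^{-k} \quad \text{for all } h \not\equiv 0 \pmod q.
\end{equation}
This follows from a divisibility argument of the kind used in \cite{cr, ma}. For $\ell \in \bigcup_i P_i$, let $r_\ell$ be the integer with $r_\ell \equiv h/(\ell L) \pmod q$ and $|r_\ell| < \frac12q$. Let $\phi_\ell$ be the average of $e_q(ar_\ell)$ over $a \in (\frac12L, L]$. Summing the geometric series gives $|\phi_\ell| \le q/(L|r_\ell|)$. If $|\phi_\ell| > \frac14$, it follows that $|\ell r_\ell| \le 8Sq/L < \frac12q$. Then $\ell r_\ell$ is the residue of $h/L$ of least absolute value, which is a non-zero integer that does not depend on $\ell$. This can happen for at most $T = o(k^2)$ primes $\ell$. The inequality of arithmetic and geometric means now gives
$$|g(h)| \le \prod_{i=1}^k\Big(\frac1k\sum_{\ell \in P_i}|\phi_\ell|\Big) \le \Big(\frac1{k^2}\sum_\ell|\phi_\ell|\Big)^k \le 2^{-k}.$$

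Now choose $v, v' \in V$ uniformly, independently of each other and of $\xi$. By Parseval's identity, \eqref{energy} and \eqref{fourier},
$$\sum_{p \bmod q}\Big(\mathbb P(v + \xi \equiv p) - \frac1q\Big)^2 = \frac1q\sum_{h \not\equiv 0}|f(h)g(h)|^2 \le \frac{4D}{4^kq}.$$
So $v + \xi$ misses at most $4^{1-k}Dq \le qe^{-\sqrt{\log q}}$ residue classes. By Fourier inversion we also have, for every $p$,
$$q\,\mathbb P\big(\tfrac12(v + v') + \xi \equiv p\big) \ge 1 - \sum_{h \not\equiv 0}|f(h/2)|^2|g(h)| \ge 1 - \frac{4D}{2^k} > 0.$$

Let $B$ and $B'$ be sets that represent $v$ and $v'$ as in the definition of $V$. For (a) we use $B \cup C$. For (b) we combine $2B$ and $2B'$ by Lemma \ref{merge}, and take the union with $C$. Both unions are disjoint, because $C$ has no $S$-smooth elements. Their sums are at most $\lambda b(q)$ and $4\lambda b(q)$ respectively, and their sums of reciprocals are at most $\frac12$.

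Finally, let $A$ be one of these sets, with $\sum A^{-1} \equiv p \pmod q$. The denominator of $\frac1q(p - \sum A^{-1})$ divides the least common multiple of $A$, which is $\log^{5/4} q$-powersmooth. Its distinct prime factors add up to at most $\sum A = o(\log^2 q\log_2 q)$. Since any $j$ distinct primes have sum $\gg j^2\log j$, there are fewer than $\log q$ of them. So $A$ clears $p$ modulo $q$.
\end{proof}

An arbitrary modulus $q$ can be handled by means of the non-exceptional primes of size about $\log q$. The passage to an auxiliary denominator $Q > q$ goes back to Erd\H{o}s \cite{er}.

\begin{lemma} \label{allq}
For every sufficiently large integer $q$, every residue class modulo $q$ is cleared by a set $B$ with $\sum B \ll \log^2 q\log_2 q\log_3 q/\Pi_5(q)$.
\end{lemma}

\begin{proof}
Put $S := 2\log q$, and let $Q$ be the product of the primes in $(S, 2S]$ that are not in $\mathcal E_2$. By the prime number theorem, $Q = q^{2 + o(1)}$. Given $p$, we can therefore choose an integer $a \in [\frac38Q, \frac12Q]$ with $a \equiv pQ \pmod q$. The denominator of $\frac1q(p - \frac aQ)$ divides $Q$, which is $4\log q$-powersmooth and has $o(\log q)$ prime factors. So it is enough to bound $s(a/Q)$.

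Write $\frac aQ = \sum_{\ell \mid Q}\frac{a_\ell}\ell$ with integers $a_\ell$. By Lemma \ref{mostprimes}(b) there are sets $B_\ell$ that clear $a_\ell$ modulo $\ell$, with $\sum B_\ell \le 8b(2S)$. Put
$$\beta := \frac aQ - \sum_{\ell \mid Q}\sum(\ell B_\ell)^{-1} = \sum_{\ell \mid Q}\frac1\ell\Big(a_\ell - \sum B_\ell^{-1}\Big).$$
Since $\sum_{\ell \mid Q}\frac1\ell = o(1)$, we have $\beta \in [\frac14, \frac12]$. Its denominator is $\log^{5/4}(2S)$-powersmooth, so $\kappa(\beta) \le \log^{5/2}(2S)$. Lemma \ref{crude} gives a set $R$ with $\sum R^{-1} = \beta$ and $\sum R \le \log^3 S$. All elements of $R$ and of the $B_\ell$ are below $S$, so $R$ and the sets $\ell B_\ell$ are pairwise disjoint. By Lemma \ref{count} we obtain
\begin{equation*}
s(a/Q) \ll \frac{S^2}{\log S}\,b(2S) \ll \frac{\log^2 q}{\log_2 q} \cdot \frac{(\log_2 q)^2\log_3 q}{\Pi_5(q)}. \qedhere
\end{equation*}
\end{proof}

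\begin{proof}[Proof of Theorem \ref{main}]
Let $q_0$ be a multiple of $26$ that is large in terms of $\epsilon$, and write $\alpha = \frac{pq_0}{qq_0}$. Lemma \ref{allq} gives a set that clears $pq_0$ modulo $qq_0$, and we insert it into Lemma \ref{reduction} with $\eta = 0$. Neither lemma requires the fraction to be in lowest terms. The factor $q_0$ and the term $O(q\log^2 q)$ only affect the constant $c$.
\end{proof}

We now turn to lower bounds. The sum of the first $k$ unit fractions is less than $\log(k+1) + \gamma$, and $k$ distinct parts have sum at least $\frac12k(k+1)$. It follows that
\begin{equation} \label{harmonic}
s(\beta) \ge \tfrac12e^{2(\beta - \gamma)} - e^\beta.
\end{equation}
Taking $\alpha$ to be a large integer, we see that the constant $\frac12$ in Theorem \ref{main} cannot be lowered. For the first term we use the pigeonhole argument of \cite[Theorem 2]{vd}, but as in \cite{be} we count distinct sums of reciprocals rather than sets.

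\begin{theorem} \label{lower}
For every $\epsilon \in (0,1)$ there is a $\delta > 0$ such that, for every large enough prime $q$, there is a set of at most $q^{1 - \delta}$ residue classes modulo $q$ with the following property. If $q$ exactly divides the denominator of $\alpha > 0$, and $q\alpha$ lies in none of these classes, then
$$\na \ge s(\alpha) > (1 - \epsilon)\left(q\,b(q) + \tfrac12e^{2(\alpha - \gamma)}\right).$$
\end{theorem}

\begin{proof}
Put $\lambda := 1 - \frac12\epsilon$, and exclude the classes of the elements of $E(\lambda b(q))$. By Lemma \ref{count} there are at most $q^{\sqrt\lambda + o(1)}$ of them. Write an $\alpha$-partition of $s(\alpha)$ as $qB \cup C$, with $C$ being $q$-free. If $\sum B \le \lambda b(q)$, then $B$ is $q$-free and $q\alpha \equiv \sum B^{-1} \pmod q$, which we have excluded. Hence $\sum qB > \lambda q\,b(q)$.

If $e^\alpha \ge q$, then $q\,b(q) = o(e^{2\alpha})$ and the claim follows from \eqref{harmonic}. If $e^\alpha < q$, we may assume $s(\alpha) \le q^3$. Then $\sum(qB)^{-1} \le (1 + 2\log q)/q$, so \eqref{harmonic} gives $\sum C \ge (\frac12 - o(1))e^{2(\alpha - \gamma)} - q$. Now add the bounds on $\sum qB$ and $\sum C$.
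\end{proof}

In particular, for all large primes $q$, any fixed non-degenerate interval of positive reals contains fractions $\alpha = \frac pq$ with $\na \gg q\log^2 q\log_2 q/\Pi_4(q)$. The first term in Theorem \ref{main} is larger than this by a factor of order $\log_3 q\log_4 q$.

\section[Asymptotic formulas]{Asymptotic formulas for $\na$} \label{asymptotics}
In this section we show that Theorem \ref{lower} is almost always sharp. We start with prime denominators.

\begin{theorem} \label{primes}
Fix $\epsilon \in (0,1)$. All but $O(xe^{-\sqrt{\log x}})$ primes $q \le x$ have the following two properties, where $\alpha = \frac pq$.

(a) For every $p \ge 1$ we have $\na < (4 + \epsilon)q\,b(q) + (\frac12 + \epsilon)e^{2(\alpha - \gamma)}$.

(b) For every $p \ge 1$ outside at most $2qe^{-\sqrt{\log q}}$ residue classes modulo $q$,
$$1 - \epsilon < \frac{\na}{q\,b(q) + \frac12e^{2(\alpha - \gamma)}} < 1 + \epsilon.$$
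In particular, these primes satisfy
$$\max_{1 \le p < q}n_{p/q} \asymp \frac{q\log^2 q\log_2 q}{\log_4 q\log_5 q\log_6 q\cdots}.$$
\end{theorem}

\begin{proof}
Put $\lambda := 1 + \frac18\epsilon$ and let $q \notin \mathcal E_\lambda$ be a large prime. For the upper bounds, insert the sets from Lemma \ref{mostprimes} into Lemma \ref{reduction}, applied with $\frac14\epsilon$ in place of $\epsilon$, and recall that $\log^2 q = o(b(q))$. The lower bound is Theorem \ref{lower}.
\end{proof}

For a typical denominator, only the largest prime factor matters.

\begin{theorem} \label{typical}
Fix $\epsilon \in (0,1)$. All but $o(x^2)$ of the rationals $\alpha \in (0,1)$ with denominator at most $x$ satisfy
$$(1 - \epsilon)\,q\,b(q) < \na < (1 + \epsilon)\,q\,b(q),$$
where $q$ is the largest prime factor of the denominator of $\alpha$.
\end{theorem}

\begin{proof}
Put $\lambda := 1 + \frac12\epsilon$ and $y := e^{\sqrt{\log x}}$. We claim that all but $o(x)$ integers $t \le x$ have the following properties, where $q$ is the largest prime factor of $t$.
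\begin{enumerate}
\item We have $q > y$ and $q \notin \mathcal E_\lambda$.
\item No prime power $\ell^j > \log x$ with $j \ge 2$ divides $t$.
\item No prime in $(q/\log^{12} x, q)$ divides $t$.
\end{enumerate}
The first holds because only $o(x)$ integers up to $x$ are $y$-smooth, and because the reciprocals of the primes in $\mathcal E_\lambda$ have a convergent sum. The second holds because $\sum_\ell\sum_{j \ge 2}\ell^{-j}$ converges. By Mertens' theorem, the number of $t$ with $q > y$ for which the third fails is
$$\ll x\sum_{\ell > y}\frac{\log_2 x}{\ell\log \ell} \ll \frac{x\log_2 x}{\sqrt{\log x}}.$$

Write such a $t$ as $qr$. Then $q \nmid r$, and $r$ is a product of at most $2\log x$ coprime prime powers, each at most $q/\log^{12} x$. For $1 \le a \le t$ we can therefore write $\alpha = \frac at$ as $\frac pq + \eta$, where $p \equiv a/r \pmod q$, $r\eta$ is an integer, and $\kappa(\eta) \le q/\log^{10} q$. Every class $p$ arises from exactly $r$ values of $a$. So for all but $o(t)$ values of $a$ we have $\alpha \ge 1/\log q$, while $p$ avoids the exceptional classes of Lemma \ref{mostprimes}(a) and Theorem \ref{lower}. For the reduced fractions among these, Lemma \ref{reduction} and Theorem \ref{lower} give the two inequalities.
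\end{proof}

Two questions remain. We expect that $\na \ll q\,b(q) + e^{2\alpha}$ holds for every $\alpha = \frac pq$, but we cannot prove this, as we only know \eqref{energy} through an average over $q$. We also do not know whether the constant $4$ in Theorem \ref{primes}(a) can be replaced by $1$.

\section[Growth rates]{Growth rates of $|A(n)|$ and $|B(n)|$} \label{growth}
In this last section we count distinct sums of reciprocals and prove Lemma \ref{count}. With $\beta$ running over the non-negative rationals, define for $u, y > 0$
$$Z(u) := \sum_\beta e^{-s(\beta)/u}, \qquad G(u) := \log Z(u), \qquad I(y) := \int_0^y\frac{G(u)}{u^2}\,du.$$
Since $Z(u) \le \prod_{n \ge 1}(1 + e^{-n/u})$, we have
\begin{equation} \label{trivial}
0 < G(u) \le \frac1{e^{1/u} - 1} \le u.
\end{equation}
Hence $G$ and $I$ are finite, continuous and increasing, and $I(y) \ll \log y$ for $y \ge 2$.

\begin{theorem} \label{growthrate}
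As $n \to \infty$ we have
$$\log|A(n)| \sim \log|B(n)| \sim \log|E(n)| \sim \sqrt{\frac{8n\,I(\log n)}{\log n}} \asymp \sqrt{\frac{n\,\Pi_3(n)}{\log n}}.$$
\end{theorem}

The main step is a weighted form of the recursion in \cite{be, bgms}.

\begin{lemma} \label{recursion}
For large $N$ we have
$$G(N) = \frac N{\log N}\left(I(\log N) + O\Big(\frac1{\sqrt{\log_2 N}}\Big)\right).$$
\end{lemma}

\begin{proof}
Put $N' := N\log^2 N$, and for $2 \le W \le \log^2 N$ define
$$H(W) := \sum_{N/W < \ell \le N'}G(N/\ell).$$
On this range $G(N/t)$ is monotone in $t$ and at most $W$. By partial summation and the prime number theorem with error term $O(t/\log^{10} t)$,
\begin{align}
H(W) &= \int_{N/W}^{N'}\frac{G(N/t)}{\log t}\,dt + O\Big(\frac N{\log^2 N}\Big) \nonumber \\
&= \frac N{\log N}\left(I(W) + O\Big(\frac{(\log_2 N)^2}{\log N}\Big)\right). \label{pnt}
\end{align}
In the second line we substituted $u = N/t$, and used $\log t = \log N + O(\log_2 N)$ together with \eqref{trivial}. \\

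For the upper bound, put $V := \log N\log_2 N$. For every $\beta$, fix a $\beta$-partition of $s(\beta)$. Let $C$ be the set of its parts above $N'$, and let $\beta_0$ be the sum of the reciprocals of its $(N/V)$-smooth parts up to $N'$. Group the other parts by their largest prime factor $\ell \in (N/V, N']$, and write the sum of the reciprocals in each group as $\beta_\ell/\ell$. These data determine $\beta$, and $s(\beta) \ge \sum C + \sum_\ell \ell s(\beta_\ell)$. All possible $\beta_0$ are $O(\log N)$ and have a common denominator that is at most $N^{2\pi(N/V)}$, so there are $e^{O(N/V)}$ of them. Therefore
$$Z(N) \le e^{O(N/V)}\prod_{n > N'}(1 + e^{-n/N})\prod_{N/V < \ell \le N'}Z(N/\ell).$$
The product over $n$ is $O(1)$, so $G(N) \le H(V) + O(N/V)$. In particular,
\begin{equation} \label{second}
G(N) \ll \frac{N\log_2 N}{\log N}.
\end{equation}

For the lower bound, put $U := \log N/(\log_2 N)^2$ and $w := \log^2 N/(\log_2 N)^3$. The elements of $E(w)$ are at most $w$, and their denominators are at most $w^{\sqrt{2w}} = N^{o(1)}$. So they are pairwise incongruent modulo every prime $\ell > N/U$. Choose $\beta_\ell \in E(w)$ for every $\ell \in (N/U, N']$, and put $\beta := \sum_\ell \beta_\ell/\ell$. As $\ell\beta \equiv \beta_\ell \pmod \ell$, different choices give different $\beta$. Moreover $s(\beta) \le \sum_\ell \ell s(\beta_\ell)$, since the sets $\ell\{1, \ldots, \lfloor w \rfloor\}$ are disjoint. It follows that
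$$Z(N) \ge \prod_{N/U < \ell \le N'}\ \sum_{\beta \in E(w)}e^{-\ell s(\beta)/N}.$$
Each inner sum is at least $1$, and differs from $Z(N/\ell)$ by at most
$$\sum_{s(\beta) > w}e^{-s(\beta)/U} \le e^{-w/(2U)}Z(2U) \le e^{2U - w/(2U)} \le \frac1{\log^4 N}.$$
Hence $G(N) \ge H(U) - N/\log^2 N$.

Finally, $U \le \log N \le V$, and \eqref{second} gives $I(V) - I(U) \ll (\log_3 N)^2/\log_2 N$. The lemma now follows from \eqref{pnt}.
\end{proof}

\begin{lemma} \label{order}
As $y \to \infty$ we have $I(3y) \sim I(y)$ and $I(y) \asymp \Pi_2(y)$.
\end{lemma}

\begin{proof}
By \eqref{second} we have $I(3y) - I(y) = o(1)$, which gives the first claim. For the second, put $K(v) := I(\exp(\exp v))$. Lemma \ref{recursion} implies
$$K'(v) = K(\log v) + o(1).$$
Since $1 \ll K(\log v) = I(e^v) \ll v$, we get $v \ll K(v) \ll v^2$ for large $v$, and then $K'(v) \ll \log^2 v$. Thus $K(\log t) = K(\log v) + O((\log_2 v)^3)$ for $v/\log v \le t \le v$. Integrating $K'$ gives
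\begin{align*}
K(v) &= vK(\log v) + O\Big(v(\log_2 v)^3 + \frac{vK(\log v)}{\log v}\Big) \\
&= vK(\log v)\left(1 + O\Big(\frac1{\sqrt{\log v}}\Big)\right).
\end{align*}
Apply this to $v, \log v, \log_2 v, \ldots$ until the argument drops below a large constant. Read in reverse order, the error bounds decay faster than geometrically, so the product of the error factors is $\asymp 1$. We conclude that $K(v) \asymp v\,\Pi_1(v)$, and take $v = \log_2 y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growthrate}]
We use a standard Tauberian argument. Put $\Phi(x) := \sqrt{8x\,I(\log x)/\log x}$, which has the stated order by Lemma \ref{order}. By Lemmas \ref{recursion} and \ref{order} we have $G(\lambda N) \sim \lambda G(N)$ and $\Phi(\lambda x) \sim \sqrt\lambda\,\Phi(x)$ for fixed $\lambda > 0$.

For large $x$, define $N$ by $NG(N) = x$, and write $G = G(N)$. Then $\log x \sim 2\log N$, so $2G = \sqrt{4xG/N} \sim \Phi(x)$. The upper bound is now immediate:
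$$|E(x)| \le e^{x/N}Z(N) = e^{2G}.$$
For the lower bound, fix $\delta \in (0, \frac14)$. We have
\begin{align*}
\sum_{s(\beta) > (1 + 4\delta)x}e^{-s(\beta)/N} &\le e^{-\delta(1 + 4\delta)G}Z\Big(\frac N{1 - \delta}\Big) \le e^{(1 - 2\delta^2 + o(1))G}, \\
\sum_{s(\beta) < (1 - 4\delta)x}e^{-s(\beta)/N} &\le e^{\delta(1 - 4\delta)G}Z\Big(\frac N{1 + \delta}\Big) \le e^{(1 - 3\delta^2 + o(1))G}.
\end{align*}
So the remaining $\beta$ contribute at least $\frac12e^G$ to $Z(N)$. Each contributes at most $e^{-(1 - 4\delta)G}$, whence $|E((1 + 4\delta)x)| \ge \frac12e^{(2 - 4\delta)G}$. As $\delta$ is arbitrary, $\log|E(x)| \sim \Phi(x)$.

Clearly $A(n) \subseteq B(n) \subseteq E(n)$. Conversely, for $\beta \in E(n - 531)$ take a $\beta$-partition of $s(\beta)$, and let $C$ be the set of its parts that are not $3$-smooth. By Lemma \ref{known}(a) we have $1 + \sum C^{-1} \in A(n)$. There are $O(\log^2 n)$ integers up to $n$ that are $3$-smooth, so each element of $A(n)$ arises from at most $2^{O(\log^2 n)}$ values of $\beta$. Hence $\log|A(n)| \ge (1 - o(1))\Phi(n)$.
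\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Put
$$b_0(x) := \frac{\log^2 x\log_2 x}{4I(\log_2 x)}.$$
By Lemma \ref{order} this has order $\log^2 x\log_2 x/\Pi_4(x)$. Since $\log b_0(x) \sim 2\log_2 x$, we have $\Phi(\lambda b_0(x)) \sim \sqrt\lambda\log x$ for every fixed $\lambda > 0$. Theorem \ref{growthrate} therefore gives $b(x) \sim b_0(x)$, and then $\log|E(\lambda b(x))| \sim \sqrt\lambda\log x$.
\end{proof}

\end{document}
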